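\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Md}{\mathscr{M}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\title[The open GW-formula by superposition]{The open GW-formula for Lagrangians in Fano varieties, by superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of El Alami's formula for the super-potential of a Lagrangian torus in a Fano cyclic covering, and of the open GW-formula behind it. No gluing theorem is used. All the relevant degenerations occur at one point of the Lagrangian, near which the Cauchy--Riemann equation can be made linear, so curves can be joined by adding them. Tangencies, signs and the passage to the covering are all handled by one frame of the logarithmic tangent bundle.
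\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{EA}, El Alami determined how the super-potential of a Lagrangian torus changes under a cyclic branched covering, and applied the result to Fukaya categories of Fano hypersurfaces. The purpose of this note is to give a simpler proof of that formula.

Let $\phi:X\to Y$ be an $r$-fold cyclic covering of smooth Fano varieties, $r\geq2$, with smooth ample branch divisor $D_Y$ and reduced ramification divisor $D_X$. (The assumption in \cite{EA} that $c_1(Y)-D_Y$ is nef implies that $X$ is Fano.) Fix a K\"ahler form $\omega_Y$. All Lagrangians will be closed, oriented and spin. A Lagrangian $L$ in the complement of a divisor $D\subseteq Z$ is \emph{Maslov positive} if
\[
\tfrac12\mu(v)\geq\max\{v\cdot D,1\}
\]
for every non-constant holomorphic disc $v$ with boundary on $L$. Its super-potential is
\[
W_L=\sum_{\mu(\beta)=2}m_\beta(L)\,q^\beta,
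\]
where $m_\beta(L)$ counts the discs in the class $\beta\in H_2(Z,L)$ through a point of $L$. The sum has finitely many terms below any given area. We write $W_L^{Z\setminus D}$ and $W_L^D$ for the parts with $\beta\cdot D=0$ and $\beta\cdot D=1$.

\begin{theorem}[{\cite[Theorems 1.1 and 3.11]{EA}}]\label{cover}
Let $L_Y\subseteq Y\setminus D_Y$ be a Maslov positive Lagrangian torus, and give $L_X=\phi^{-1}(L_Y)$ the induced orientation and spin structure. Then $L_X\subseteq X\setminus D_X$ is a Maslov positive Lagrangian for a K\"ahler form in the class $[\phi^*\omega_Y]\in H^2(X,L_X)$. It is a connected torus if $W^{D_Y}_{L_Y}\neq0$. In all cases,
\begin{equation}\label{cover formula}
\phi_*W_{L_X}=W_{L_Y}^{Y\setminus D_Y}+\bigl(W_{L_Y}^{D_Y}\bigr)^r-r!\sum_{\substack{B\in H_2(Y)\\ c_1(B)=r}}\langle\psi_{r-2}\pt\rangle^Y_B\,q^B.
\end{equation}
\end{theorem}

Replacing $q^\beta$ by $q^{\partial\beta}$ turns the last term into the constant $r!\langle\psi_{r-2}\pt\rangle^Y_r$, and gives the identity of Laurent polynomials stated in \cite{EA}.

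A Maslov index $2$ disc which meets $D_X$ projects to a disc with a single contact point of order $r$ with $D_Y$. Theorem \ref{cover} therefore rests on the following open GW-formula. In it, $\tau^D_\alpha(L)$ counts the discs in the class $\alpha$ through a point of $L$ which meet $D$ at only one point, and $[\alpha]$ extracts the coefficient of $q^\alpha$. The descendant $\langle\psi_{r-2}\pt\rangle_\alpha$ is summed over the classes in $H_2(Z)$ that map to $\alpha$, and $j_Z$ is the least Chern number of a rational curve in $Z$.

\begin{theorem}[{cf. \cite[Theorem 2.22]{EA}}]\label{open}
Let $(Z,I,\omega)$ be a smooth Fano variety with a K\"ahler form, $D=D_1\cup\dots\cup D_N$ a simple normal crossings divisor, and $L\subseteq Z\setminus D$ a connected Maslov positive Lagrangian. Suppose that $\alpha\in H_2(Z,L)$ satisfies $r_j:=\alpha\cdot D_j\geq0$ and
\[
2\leq r:=\tfrac12\mu(\alpha)=\alpha\cdot D\leq j_Z.
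\]
Then
\begin{equation}\label{open formula}
\frac{r!}{r_1!\cdots r_N!}\,\tau^D_\alpha(L)+r!\,\langle\psi_{r-2}\pt\rangle_\alpha=(W_L^D)^r[\alpha].
\end{equation}
\end{theorem}

This contains both versions of the formula in \cite{EA}. In one, $D$ is smooth. In the other, $D$ is anti-canonical and $L$ is \emph{admissible}: all discs satisfy $\mu(v)=2v\cdot D$, and those disjoint from $D$ have zero area. Such an $L$ is Maslov positive and has $W_L=W^D_L$.

As in \cite{EA}, where the idea is attributed to Seidel, we move the points at which a disc meets $D$. Sending a disc to these points defines a map $\Phi$ to a symmetric product. Up to a multinomial factor, the two sides of \eqref{open formula} are the degree of $\Phi$, computed when the points are close to each other and when they are close to the boundary. Two observations make the computation elementary.

\begin{itemize}
\item[-] The bundle $TZ(-\log D)$ is trivial along every curve that contributes. In a frame, regularity and sign are both read off from one operator of the form identity plus compact, whatever the contact orders are (Lemma \ref{sign}). This operator is unchanged by a cyclic covering.
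\item[-] Every node that appears is mapped to the point constraint $p\in L$, and we may assume that $(Z,L)=(\CC^n,\RR^n)$ near $p$. Discs are then joined by adding them, and a sphere is turned into a disc by adding its mirror image. The correction term comes from the ordinary implicit function theorem in a fixed Banach space, and Liouville's theorem shows that no disc is missed (Proposition \ref{superposition}).
\end{itemize}

The first observation replaces the induction on jets from \cite{CM}, the unfolding lemmas of \cite{EA}, and the separate proof of regularity on the covering. The second replaces both appeals to gluing theory \cite{FOOOglue}, at boundary nodes and at an interior node, along with the compatibility of orientations with gluing. From the theory of holomorphic curves we use only what is needed to define $W_L$: Gromov compactness, the Sard--Smale argument, Lazzarini's decomposition and the orientation given by a spin structure.

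\medskip
\textbf{Related works.}
For monotone $L$ and smooth anti-canonical $D$, Tonkonog \cite{T1} related tangency counts to powers of $W_L$ through symplectic cohomology. In \cite{T2} he identified the constant terms of these powers with descendants, for monotone tori. Diogo, Tonkonog, Vianna and Wu \cite{DTVW} use neck-stretching to prove a formula of similar shape for a different construction, the Biran lift.

Our tools have precedents. Linearizing in the logarithmic tangent bundle is standard in algebraic geometry, and was developed for pseudo-holomorphic curves by Farajzadeh-Tehrani \cite{FT}. The reduction of a Cauchy--Riemann operator to an integral operator is classical \cite{V}. Robbin, Ruan and Salamon \cite{RRS} replace gluing by function theory near the nodes when the complex structure is integrable. Writing a gluing problem as weakly coupled equations, one for each component, is familiar from \cite{HT}.

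\section{Discs with a prescribed divisor}

\subsection{Preliminaries}\label{prelim}
Let $Z$, $D$ and $L$ be as in Theorem \ref{open}, with $n=\dim_\CC Z$. The class $\alpha$ plays no role until \S\ref{sec trans}. Fix $p\in L$, a neighborhood $V$ of $D$ whose closure misses $L$, and a number $E$. We only consider curves of area at most $E$, which is enough to compute any given coefficient in the theorems.

Let $\HH$ be the closed upper half-plane. The domain of a curve $u$ is $\Sigma\cup\{\infty\}$, where $\Sigma=\HH$ for discs and $\Sigma=\CC$ for spheres. Discs have boundary on $L$, and for spheres we put $\mu=2c_1$. We call $u$ \emph{based} if $u(\infty)=p$. We use almost complex structures $J$, and families $\JJ=(J_z)$ parametrized by the disc with $J_z=J$ at $z=i$ and on the boundary. All of them equal $I$ on $V$ and are $C^\infty$-close to $I$, hence tame.

We use Gromov compactness in the following form \cite{Fr}, \cite[Chapters 4 and 5]{MS}. A sequence of curves, for converging structures, has a subsequence which converges to a principal component with trees of bubbles attached at finitely many points $z$. The bubbles at $z$ are $J_z$-holomorphic, and the homology classes add up. After rescaling, the convergence is smooth away from the nodes, and the images of the necks shrink to the images of the nodes. For structures close enough to $I$, it follows that:
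\begin{itemize}
\item[(P1)] non-constant spheres have $c_1\geq j_Z$;
\item[(P2)] non-constant discs have $\mu(u)\geq2$, and $\mu(u)\geq2u\cdot D$ if $\mu(u)<2j_Z$.
\end{itemize}
Indeed, both statements hold for the total class of a non-constant $I$-holomorphic limit, which contains no sphere when $\mu<2j_Z$.

Let $\mu(\beta)=2$. The number $m_\beta(L)$ is the signed count of based $J$-holomorphic discs in the class $\beta$, modulo $z\mapsto az+b$. We recall why it is well defined. By \cite[Theorem 1]{La}, a non-constant $J$-holomorphic disc either has a dense set of injective points, or its class is a sum of two or more classes of non-constant $J$-holomorphic discs. So these discs are simple by (P2), and regular for generic $J$. They can only degenerate to a based sphere of Chern number $1$ on a constant disc, and such spheres do not occur in generic one-parameter families. By the usual cobordism, $m_\beta(L)$ can be computed with any $(J,p)$ for which the discs are regular and there is no based sphere in the class $\beta$.

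If $\beta\cdot D=1$, we remove the automorphisms by requiring $u(i)\in D$, with the complex co-orientation of $D$. This is the sign convention of \cite{EA}. With this normalization, the same cobordism allows us to use a family $\JJ$ in place of $J$.

Finally, we flatten the geometry at $p$. By polynomial approximation, there is a diffeomorphism $g$, supported near $p$ and as $C^\infty$-close to the identity as we like, such that $g(L)$ is real analytic near $g(p)$. Complexifying a parametrization gives a $g^*I$-holomorphic chart in which $p=0$ and $L=\RR^n$. After rescaling, the chart contains the closure of the unit ball $U$, and $\overline U\cap\overline V=\emptyset$. From now on,
\[
J_z\text{ is the standard complex structure of }\CC^n\text{ on }U,\text{ for all }z.
\]

\subsection{Logarithmic frames}\label{frames}
A based curve $u$ is not contained in $D$, so it has a \emph{divisor}
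\[
\Phi(u)=(u^*D_1,\dots,u^*D_N)\in\prod_j\Sym^{u\cdot D_j}(\CC).
\]
We identify $u^*D_j$ with the monic polynomial $P_j$ having these zeros. The power sums of the zeros are contour integrals, so $\Phi$ is smooth.

Call $u$ \emph{balanced} if it is based and $\mu(u)=2u\cdot D>0$. Let $\mathbf D_u$ be the linearized Cauchy--Riemann operator, acting on $W^{1,4}$-sections of $u^*TZ$ which vanish at $\infty$ and are tangent to $L$ along the boundary. Its index is $\mu(u)$. We call a balanced curve \emph{non-degenerate} if $\mathbf D_u$ is onto and $d\Phi$ is an isomorphism on $\ker\mathbf D_u$. The sign of this isomorphism is denoted by $\epsilon(u)$.

The bundle $TZ(-\log D)$ equals $TZ$ away from $D$. In coordinates where $D=\{x_1\cdots x_l=0\}$, it has the frame
\begin{equation}\label{standard}
x_1\partial_1,\dots,x_l\partial_l,\ \partial_{l+1},\dots,\partial_n.
\end{equation}
Along a balanced curve its Maslov index is $\mu(u)-2u\cdot D=0$. Hence $u^*TZ(-\log D)$ has a smooth complex frame with the following properties:
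\begin{itemize}
\item[-] near $\infty$, it is the coordinate frame of $U$;
\item[-] near each point of $u^{-1}(D)$, it is \eqref{standard}, up to constant factors;
\item[-] along the boundary, it is an oriented frame of $TL$ which lifts to a closed loop in the spin bundle.
\end{itemize}
We call this a \emph{log frame}. In a log frame,
\[
\mathbf D_u=\dbar+A,
\]
where $A(z)$ is a real-linear endomorphism of $\CC^n$ which vanishes near $u^{-1}(D)$ and near $\infty$.

A section $\xi$ of $u^*TZ$ that is holomorphic near $u^{-1}(D)$ becomes a $\CC^n$-valued function with poles. The component corresponding to $D_j$ has poles bounded by $u^*D_j$. The possible sums of principal parts form a complex vector space $\mathcal P$ of rational functions, of dimension $u\cdot D$. If $x$ is a local equation for $D_j$, then $x\circ u=P_j\cdot(\text{unit})$. Taking the logarithmic derivative in the direction $\xi$, we see that $dx(\xi)/(x\circ u)$ and $\dot P_j/P_j$ have the same principal part. So partial fractions identify $\mathcal P$ complex-linearly with the tangent space to the symmetric product, and
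\begin{equation}\label{dPhi}
d\Phi(\xi)=\text{the principal part of }\xi.
\end{equation}

Put $h^*(z)=\overline{h(\bar z)}$. Let $\widehat h=h+h^*$ if $\Sigma=\HH$, and $\widehat h=h$ if $\Sigma=\CC$. For $\eta\in L^4$ with compact support in $\Sigma$, define
\[
G\eta=\widehat{C\eta},\qquad C\eta(z)=\frac1\pi\int_\Sigma\frac{\eta(\zeta)}{z-\zeta}\,d^2\zeta .
\]
Then $\dbar G\eta=\eta$, the function $G\eta$ is real on the boundary, and $G\eta=O(1/|z|)$. For a disc or half-disc $K$, the operator $G:L^4(K)\to W^{1,4}(K)$ is bounded, so $AG$ is compact on $L^4(K)$. By reflection and Liouville's theorem, the sections $\xi$ for which $\eta=\dbar\xi$ vanishes near $u^{-1}(D)$ and near $\infty$ are exactly
\begin{equation}\label{decomp}
\xi=\widehat h+G\eta,\qquad h\in\mathcal P.
\end{equation}
The operator $\dbar$ on sections of $u^*TZ$ is onto: solve locally near $u^{-1}(D)$ and $\infty$, cut off, and apply $G$ to the error. Its kernel is $\{\widehat h:h\in\mathcal P\}$.

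This makes the standard orientation of $\det\mathbf D_u$ explicit. For a sphere, it is defined by deforming to a complex-linear operator. For a disc, one first uses a spin frame along the boundary to pinch the bundle off onto a sphere \cite[\S8.1]{FOOO}. The remaining trivial bundle on the disc contributes $T_pL$, which the condition at $\infty$ removes. For the operator $\dbar$, the holomorphic sections on the sphere are the $h\in\mathcal P$, and throughout the pinching they correspond to the sections $\widehat h$ on the disc. So in both cases the orientation is the complex orientation of $\mathcal P$, transported along $\dbar+\lambda A$ for $0\leq\lambda\leq1$.

If $S$ is compact and $1+S$ is invertible, its \emph{Leray--Schauder sign} $\sgn(1+S)$ compares the tautological orientation of $\det(1+S)$ with the one transported from the identity along $1+\lambda S$; see \cite[\S A.2]{MS} for determinant lines. This sign is locally constant, and multiplicative for block triangular operators.

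\begin{lemma}\label{sign}
Let $u$ be balanced, and let $K\subseteq\Sigma$ be a compact set containing the support of $A$. Then $u$ is non-degenerate if and only if $1+AG$ is invertible on $L^4(K)$. In that case $\epsilon(u)=\sgn(1+AG)$.
\end{lemma}

\begin{proof}
Enlarging $K$ changes neither invertibility nor the sign, so we may assume that $K$ misses $u^{-1}(D)$. Since $\dbar$ is onto, \eqref{decomp} identifies the kernel and cokernel of $\dbar+\lambda A$ with those of
\[
\mathcal P\oplus L^4(K)\to L^4(K),\qquad(h,\eta)\mapsto\lambda A\widehat h+(1+\lambda AG)\eta.
\]
By \eqref{dPhi}, $d\Phi$ is the projection to $h$. Adjoining it gives a block triangular operator on $\mathcal P\oplus L^4(K)$ with diagonal entries $1$ and $1+\lambda AG$. At $\lambda=0$ this is the identity. At $\lambda=1$ it is invertible exactly when $u$ is non-degenerate, and its sign is then $\epsilon(u)$.
\end{proof}

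\subsection{Transversality}\label{sec trans}
Let $\alpha$ be as in Theorem \ref{open}, with $\omega(\alpha)\leq E$, and put $\rr=(r_1,\dots,r_N)$. Define
\begin{align*}
\Md&=\{\text{based $\JJ$-holomorphic discs in the class }\alpha\},\\
\Sp&=\{\text{based $J$-holomorphic spheres whose class maps to }\alpha\}.
\end{align*}
We do not divide by automorphisms. The map $\Phi$ sends both spaces to $\Sym^\rr(\CC)=\prod_j\Sym^{r_j}(\CC)$, and we write $\Md(\Delta)$ and $\Sp(\Delta)$ for its fibers. The image of a divisor $\Delta$ under $z\mapsto a+sz$ is written $a+s\Delta$. A divisor is \emph{punctual} if it is supported at a single point $a$, and is then written $\rr[a]$.

The elementary symmetric functions on the $N$ factors are coordinates on $\Sym^\rr(\CC)$. List them as $e_1,\dots,e_r$, with degrees $d_1=1,d_2,\dots,d_r$, so that
\[
d_1\cdots d_r=r_1!\cdots r_N!.
\]
Let $\Delta_*$ be the divisor with coordinates $(0,\dots,0,1)$. It is not punctual, because the only punctual divisor with $e_1=0$ is $\rr[0]$.

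\begin{lemma}\label{trans}
For generic $J$, and then generic $\JJ$, the following hold.
\begin{itemize}
\item[(a)] Based $J$-holomorphic discs of Maslov index $2$ are regular, and those which meet $D$ are non-degenerate.
\item[(b)] $\Md$ and $\Sp$ are regular, hence oriented manifolds of dimension $2r$. The curves in $\Md(\rr[i])$ and $\Sp(\Delta_*)$ are non-degenerate.
\item[(c)] No sphere in $\Sp$ has a punctual divisor.
\end{itemize}
\end{lemma}

\begin{proof}
A non-constant based curve cannot stay in $\overline U$, so it visits the open set $Z\setminus(\overline U\cup\overline V)$, where the structures may be varied freely. The Maslov index $2$ discs are simple, and so are the spheres in $\Sp$, by (P1). For $\Md$ the variations depend on $z$. In each case the usual argument \cite[Proposition 3.2.1]{MS} applies: a cokernel element which annihilates all variations vanishes on an open set, hence everywhere. So the universal moduli spaces are smooth.

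For a balanced curve, this argument applies equally to $\dbar+A$ on sections without poles. Given $h\in\mathcal P$, cut it off outside a neighborhood of its poles to obtain a section $\xi_0$. Then $\mathbf D_u\xi_0$ vanishes near the poles, so it can be cancelled by a section without poles together with a variation of the structure. By \eqref{dPhi}, $\Phi$ is a submersion on the universal moduli spaces. The Sard--Smale theorem now gives regularity, and non-degeneracy over any finite list of divisors.

A regular Maslov index $2$ disc which meets $D$ is non-degenerate, because reparametrization moves its intersection point in every direction. For (c), we may assume that $\Sp(\rr[0])$ is discrete. It carries a free action of $\CC^*$, so it is empty, and so are its translates.
\end{proof}

We fix such $J$ and $\JJ$ for the rest of the section.

\subsection{Compactness}
Let $a_1,\dots,a_m$ be distinct points of $\RR\cup\{i\}$. Put $\Sigma_k=\HH$ if $a_k$ is real, and $\Sigma_k=\CC$ if $a_k=i$. Let $v_k$ be a based $J$-holomorphic curve with domain $\Sigma_k\cup\{\infty\}$.

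\begin{definition}
A sequence of based discs $u_\nu$ \emph{splits into} $(v_k)$ at the points $a_k$, with scales $s_\nu\to0^+$, if $u_\nu(a_k+s_\nu z)\to v_k(z)$ in $C^\infty_{\mathrm{loc}}(\Sigma_k)$ for each $k$, and
\[
\lim_{R\to\infty}\limsup_{\nu\to\infty}\ \sup\bigl\{\operatorname{dist}(u_\nu(z),p):|z-a_k|\geq Rs_\nu\text{ for all }k\bigr\}=0.
\]
\end{definition}

Choose labels $j(1),\dots,j(r)$ among which each $j$ occurs $r_j$ times. Let $\Delta_\partial(s)$ be the divisor consisting of the points $k+si$, $1\leq k\leq r$, with the $k$-th point assigned to $D_{j(k)}$.

\begin{lemma}\label{compact}
Let $u_\nu\in\Md$. After passing to a subsequence, the following hold.
\begin{itemize}
\item[(a)] If $\Phi(u_\nu)$ converges to a non-punctual divisor in $\operatorname{int}\HH$, then $u_\nu$ converges in $\Md$.
\item[(b)] If $\Phi(u_\nu)=i+s_\nu\Delta_*$ with $0\leq s_\nu\to0$, then either $u_\nu$ converges in $\Md$, or $s_\nu>0$ and $u_\nu$ splits into one sphere $w\in\Sp(\Delta_*)$ at $i$, with scales $s_\nu$.
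\item[(c)] If $\Phi(u_\nu)=\Delta_\partial(s_\nu)$ with $s_\nu\to0^+$, then $u_\nu$ splits at $1,\dots,r$, with scales $s_\nu$, into Maslov index $2$ discs $v_k$ with $v_k(i)\in D_{j(k)}$ and $\sum[v_k]=\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Pass to a Gromov limit. Since $r\leq j_Z$, (P1) and (P2) show that a non-constant sphere in the limit is its only non-constant component.

In (a) and (b), suppose first that there is no sphere. The convergence is then smooth on $\operatorname{int}\HH$, so the principal component $u$ has $u\cdot D=r$. By (P2), $\mu(u)\geq2r$. This leaves no room for disc bubbles, so $u_\nu\to u$.

Suppose next that there is a sphere $w$. All other components are constant at $p$, so $w$ is not contained in $D$. Since $w\cdot D=r$, Hurwitz's theorem shows that all points of $\Phi(u_\nu)$ tend to the point where $w$ forms. This is impossible in (a). In (b) the point is $i$, and $w(z)=\lim u_\nu(b_\nu+c_\nu z)$ belongs to $\Sp$, for some $b_\nu\to i$ and $c_\nu\to0^+$. The divisor
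\[
\Phi(w)=\lim\Bigl(\frac{i-b_\nu}{c_\nu}+\frac{s_\nu}{c_\nu}\Delta_*\Bigr)
\]
is not punctual, by Lemma \ref{trans}(c). So $s_\nu/c_\nu$ has a finite positive limit and $(i-b_\nu)/c_\nu$ converges. Reparametrizing $w$, we may take $b_\nu=i$ and $c_\nu=s_\nu$.

In (c), we have $u_\nu(k)\in L$ and $u_\nu(k+s_\nu i)\in D$. So at each of the $r$ points $k$ there is a non-constant bubble tree which meets $D$. The total Maslov index is $2r$. Hence each tree is a single Maslov index $2$ disc, there are no other bubbles, and the principal component is constant at $p$. The $k$-th disc is $\lim u_\nu(b_\nu+c_\nu z)$ with $b_\nu$ real. It meets $D$, so by Hurwitz's theorem $(k+s_\nu i-b_\nu)/c_\nu$ converges in $\operatorname{int}\HH$. Again we may take $b_\nu=k$ and $c_\nu=s_\nu$.
\end{proof}

By (b) with $s_\nu=0$, the discrete set $\Md(\rr[i])$ is finite. Its signed count is the tangency number,
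\[
\tau^D_\alpha(L)=\#\Md(\rr[i]).
\]
The signs agree with those defined by jets in \cite{EA}, because the jet of $dx(\xi)$ and the principal part of $dx(\xi)/(x\circ u)$ determine each other complex-linearly. The proofs of Lemmas \ref{trans} and \ref{compact}(b) also work without the flat chart and in generic one-parameter families. There $\Sp(\rr[0])$ is still empty, being a $1$-manifold with a free $\CC^*$-action. So $\tau^D_\alpha(L)$ does not depend on our choices.

\subsection{Superposition}
One construction reverses both degenerations in Lemma \ref{compact}.

\begin{proposition}\label{superposition}
Let $a_k$ and $v_k$ be as above, with $v_k$ balanced and non-degenerate. Put $\Delta_k=\Phi(v_k)$ and $\Delta(s)=\sum_k(a_k+s\Delta_k)$. For small $s>0$, there is a based $\JJ$-holomorphic disc $u_s$ in the class $\sum[v_k]$, with divisor $\Delta(s)$, such that:
\begin{itemize}
\item[(a)] $u_s$ splits into $(v_k)$ with scale $s$ as $s\to0$;
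\item[(b)] if based $\JJ$-holomorphic discs $u_\nu$ have divisors $\Delta(s_\nu)$ and split into $(v_k)$ with scales $s_\nu$, then $u_\nu=u_{s_\nu}$ for large $\nu$;
\item[(c)] $u_s$ is non-degenerate and $\epsilon(u_s)=\prod_k\epsilon(v_k)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Coordinates.} Choose a log frame $\mathbf f_k$ along $v_k$, equal to \eqref{standard} near $\Delta_k$, and write $\mathbf D_{v_k}=\dbar+A_k$. Fix $R$ so large that, on a neighborhood of $\{|z|\geq R\}$, the curve $v_k$ lies in $U$ with $|v_k|<1/(4m)$, and $\mathbf f_k$ is the coordinate frame. Put $K_k=\{z\in\Sigma_k:|z|\leq R\}$.

Choose a smooth map $F_k(z,\xi)\in Z$, for $z\in2K_k$ and small $\xi\in\CC^n$, with $F_k(z,0)=v_k(z)$ and $\partial_\xi F_k(z,0)=\mathbf f_k(z)$, such that:
\begin{itemize}
\item[-] $F_k(z,\xi)\in L$ when $z$ is a boundary point and $\xi$ is real;
\item[-] $F_k(z,\xi)=v_k(z)+\xi$ for $|z|\geq R$;
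\item[-] near $\Delta_k$, the point $F_k(z,\xi)$ is obtained from $v_k(z)$ by multiplying $x_j$ by $e^{\xi_j}$ for $j\leq l$, and adding $\xi_j$ to $x_j$ for $j>l$.
\end{itemize}
For the first two conditions, use the exponential map of a metric which is Euclidean on $U$ and makes $L$ totally geodesic. Then interpolate with the third formula on small annuli around the points of $\Delta_k$.

The maps $2K_k\to Z$ close to $v_k$ which are holomorphic near $\Delta_k$ and have divisor $\Delta_k$ are exactly the maps $F_k(z,\xi(z))$, with $\xi$ small and holomorphic near $\Delta_k$. Indeed, their coordinates $x_1,\dots,x_l$ differ from those of $v_k$ by holomorphic factors close to $1$. The boundary condition says that $\xi$ is real on the boundary. After multiplication by $(\partial_\xi F_k)^{-1}$, the Cauchy--Riemann equation for $J_{a_k+sz}$ reads
\[
\dbar\xi+\mathcal N_{k,s}(\xi)=0,\qquad\mathcal N_{k,s}(\xi)=b_k(s,z,\xi)+b'_k(s,z,\xi)\,\partial_y\xi,
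\]
where $y=\operatorname{Im}z$ and $b_k$, $b_k'$ are smooth. These coefficients vanish near $\Delta_k$ and for $|z|\geq R$, because $F_k$ is holomorphic there. So $\mathcal N_{k,s}$ is a smooth family of maps from a neighborhood of $0$ in $W^{1,4}(K_k)$ to $L^4(K_k)$, with
\[
\mathcal N_{k,0}(0)=0,\qquad d\mathcal N_{k,0}(0)=A_k.
\]

\emph{Existence.} The unknown is a small element $\eta=(\eta_k)$ of the fixed space $\bigoplus_kL^4(K_k)$. Outside the sets $a_k+sK_k$, define $\CC^n$-valued holomorphic functions
\[
H_k(z)=(v_k+G\eta_k)\Bigl(\frac{z-a_k}{s}\Bigr),\qquad H=\sum_kH_k+\sum_{a_k=i}H_k^*.
\]
The function $H$ takes values in $U$, is real on $\RR$, and vanishes at $\infty$. The influence of the other terms on the $k$-th curve is
\[
g_k(z)=(H-H_k)(a_k+sz).
\]
This is holomorphic on all of $2K_k$, real on $\RR$ if $\Sigma_k=\HH$, and affine in $\eta$. Its terms are holomorphic functions that vanish at $\infty$, evaluated at distance of order $1/s$. So the constant and linear parts of $\eta\mapsto g_k$ are $O(s)$ in $W^{1,4}$. We put $g_k=0$ for $s=0$.

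Define a map $u:\HH\cup\{\infty\}\to Z$ by
\begin{align*}
u&=H&&\text{outside }\textstyle\bigcup_k(a_k+sK_k),\\
u(a_k+sz)&=F_k(z,G\eta_k+g_k)&&\text{for }z\in2K_k.
\end{align*}
The two formulas agree on the overlaps, where $F_k$ is addition. The map $u$ is based, has boundary on $L$, and is $\JJ$-holomorphic if and only if
\begin{equation}\label{fixed}
\eta_k+\mathcal N_{k,s}(G\eta_k+g_k)=0,\qquad k=1,\dots,m.
\end{equation}
The left side and its $\eta$-derivative are continuous in $(s,\eta)$, including at $s=0$. At $(0,0)$ the left side vanishes, and its derivative is $\bigoplus_k(1+A_kG)$. This is invertible by Lemma \ref{sign}. By the implicit function theorem, \eqref{fixed} has a unique solution $\eta(s)$ in a fixed small ball, and $\eta(s)\to0$. Let $u_s$ be the resulting disc. It has the stated class and divisor, and (a) follows from its definition and elliptic regularity.

\emph{Uniqueness.} Let $u_\nu$ be as in (b), with $\nu$ large and $s=s_\nu$. Then $u_\nu$ maps the complement of $\bigcup_k(a_k+sK_k)$ into $U$. On $2K_k$ we have $u_\nu(a_k+sz)=F_k(z,\xi_k)$, where $\xi_k\to0$ smoothly as $\nu\to\infty$. So $\eta_k=\dbar\xi_k$ is small and supported in $K_k$. Form $H$ and $g_k$ from this $\eta$. The functions $u_\nu-H$ and $(\xi_k-G\eta_k-g_k)((z-a_k)/s)$ agree on the overlaps. Together they define a holomorphic function on $\HH$ which is real on $\RR$ and vanishes at $\infty$. By reflection and Liouville's theorem, it is zero. Thus $u_\nu$ is the map built from $\eta$, so $\eta$ solves \eqref{fixed}, and $u_\nu=u_s$.

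\emph{Sign.} Choose frames of $u_s^*TZ(-\log D)$ which equal the coordinate frame outside the sets $a_k+sK_k$, equal \eqref{standard} near $\Delta(s)$, span $TL$ along the boundary, and converge smoothly to $\mathbf f_k$ after rescaling. They are log frames, since their boundary loop is homotopic to the concatenation of the boundary loops of the $\mathbf f_k$. The matrix $A$ of $u_s$ is supported in $\bigcup_k(a_k+sK_k)$.

Rescale $A$ and $\eta$ as $(0,1)$-forms, so that $1+AG$ acts on $\bigoplus_kL^4(K_k)$. The Cauchy transform commutes with this rescaling, and $A\to A_k$ on $K_k$. The off-diagonal blocks of $G$ are $O(s)$, as is the mirror term at $a_k=i$, by the estimate for $g_k$. Therefore
\[
1+AG\longrightarrow\bigoplus_k(1+A_kG)
\]
in operator norm, and (c) follows from Lemma \ref{sign}.
\end{proof}

\subsection{Counting}
It remains to count the spheres and to compute the degree of $\Phi$.

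\begin{lemma}\label{descendant}
The set $\Sp(\Delta_*)$ is finite, and $\#\Sp(\Delta_*)=r_1!\cdots r_N!\,\langle\psi_{r-2}\pt\rangle_\alpha$.
\end{lemma}

\begin{proof}
By (P1), the spheres in $\Sp$ are simple and cannot break. So the quotient $M=\Sp/\mathrm{Aff}(\CC)$ is a closed oriented manifold of dimension $2r-4$. It is the whole space of one-pointed stable maps through $p$ in the relevant classes. Thus $\langle\psi_{r-2}\pt\rangle_\alpha=\int_Mc_1(\mathbb L)^{r-2}$, where $\mathbb L$ is the cotangent line at $\infty$.

Use translations to arrange $e_1(\Phi(w))=0$. The expression $e_l(\Phi(w))\,d(1/z)^{\otimes d_l}$ is unchanged by rescaling $z$, so it defines a section $\sigma_l$ of $\mathbb L^{d_l}$ over $M$. Consider a common zero of $\sigma_2,\dots,\sigma_{r-1}$. There $\sigma_r\neq0$, by Lemma \ref{trans}(c). So the sphere has exactly $d_r$ parametrizations with divisor $\Delta_*$, and all of $\Sp(\Delta_*)$ arises in this way.

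At such a parametrization $d\Phi$ is block triangular. Two diagonal blocks are complex-linear isomorphisms: the derivative of $e_1$ under translation, and that of $e_r$ under rescaling. The third is the derivative of $(\sigma_2,\dots,\sigma_{r-1})$. Hence the zero is transverse, with sign $\epsilon(w)$. Computing the Euler number of $\bigoplus_{l=2}^{r-1}\mathbb L^{d_l}$ gives
\[
\#\Sp(\Delta_*)=d_r\cdot d_2\cdots d_{r-1}\int_Mc_1(\mathbb L)^{r-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
The punctual divisors form a closed complex curve in $\Sym^\rr(\operatorname{int}\HH)$. Since $r\geq2$, their complement is connected. By Lemma \ref{compact}(a), $\Phi:\Md\to\Sym^\rr(\operatorname{int}\HH)$ is proper over this complement. So it has a degree there, equal to the signed count of any regular fiber.

Let $s>0$ be small. By the inverse function theorem, $\Md(i+s\Delta_*)$ contains exactly one disc near each element of $\Md(\rr[i])$, with the same sign. By Proposition \ref{superposition}, it contains one further disc for each element of $\Sp(\Delta_*)$, again with the same sign. All these discs are non-degenerate, and they are distinct because their limits are. By Lemma \ref{compact}(b) and Proposition \ref{superposition}(b), there are no others. So Lemma \ref{descendant} gives
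\[
\deg\Phi=\tau^D_\alpha(L)+r_1!\cdots r_N!\,\langle\psi_{r-2}\pt\rangle_\alpha.
\]

In the same way, Lemma \ref{compact}(c) and Proposition \ref{superposition} identify $\Md(\Delta_\partial(s))$, with signs, with the finite set of tuples $(v_1,\dots,v_r)$ of based Maslov index $2$ discs such that $v_k(i)\in D_{j(k)}$ and $\sum[v_k]=\alpha$. Hence
\[
\deg\Phi=\Bigl(\prod_j(W_L^{D_j})^{r_j}\Bigr)[\alpha].
\]
By (P2), $W_L^D=\sum_jW_L^{D_j}$. Intersecting with each $D_j$ shows that this product is the only term in the multinomial expansion of $(W_L^D)^r$ which can contain $q^\alpha$. Multiplying the two expressions for $\deg\Phi$ by $r!/(r_1!\cdots r_N!)$ gives \eqref{open formula}.
\end{proof}

\section{Tori in cyclic covers}

\subsection{Preliminaries}
Write $X=\{t\in\mathscr L:t^r=\sigma\}$, where $\mathscr L\to Y$ is ample and $\sigma\in H^0(\mathscr L^r)$ cuts out $D_Y$. Then $D_X=\{t=0\}$. In local coordinates $\phi$ is given by $x_1=t^r$, and it sends $t\partial_t$ to $rx_1\partial_1$. Therefore
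\begin{equation}\label{etale}
d\phi:TX(-\log D_X)\xrightarrow{\ \cong\ }\phi^*TY(-\log D_Y).
\end{equation}
For $\beta\in H_2(X,L_X)$ and $\alpha=\phi_*\beta$, we obtain
\begin{equation}\label{RH}
\alpha\cdot D_Y=r\,\beta\cdot D_X,\qquad\tfrac12\mu(\beta)-\beta\cdot D_X=\tfrac12\mu(\alpha)-\alpha\cdot D_Y.
\end{equation}
Likewise $c_1(X)=\phi^*(c_1(Y)-(r-1)c_1(\mathscr L))$. Since $X$ is Fano, every curve $B\subseteq Y$ has $c_1(B)\geq1+(r-1)\mathscr L\cdot B$. Thus
\begin{equation}\label{index}
j_Y\geq r,\qquad\text{and }B\cdot D_Y=r\text{ for every curve with }c_1(B)=r.
\end{equation}

\begin{lemma}\label{lift}
$L_X$ is a Maslov positive Lagrangian for a K\"ahler form in the class $[\phi^*\omega_Y]\in H^2(X,L_X)$. If $W^{D_Y}_{L_Y}\neq0$, it is a connected torus.
\end{lemma}

\begin{proof}
The form $\phi^*\omega_Y$ is semi-positive, and is degenerate only on the lines $\CC\partial_t$ along $D_X$. Let $\rho$ equal $|t|^2$ near $D_X$, for a Hermitian metric on $\mathscr L$, and vanish near $L_X$. Then $i\partial\dbar\rho$ is positive on these lines. By compactness, $\phi^*\omega_Y+\delta\,i\partial\dbar\rho$ is K\"ahler for small $\delta>0$. It lies in the stated class and vanishes on $L_X$.

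For a non-constant holomorphic disc $u$ in $X$, \eqref{RH} gives $\frac12\mu(u)\geq u\cdot D_X\geq0$. If $u\cdot D_X=0$, it gives $\mu(u)=\mu(\phi\circ u)\geq2$. So $L_X$ is Maslov positive.

Finally, the monodromy of $L_X\to L_Y$ around the boundary of a disc $v$ is multiplication by $e^{2\pi i(v\cdot D_Y)/r}$. If $v\cdot D_Y=1$, this is transitive on the fiber. A connected finite covering of a torus is a torus.
\end{proof}

\subsection{Super-potentials}
Fix $\tilde p\in L_X$ over $p\in L_Y$. If $L_X$ is disconnected, $W_{L_X}$ refers to the component of $\tilde p$. The deck group permutes the components transitively, so $\phi_*W_{L_X}$ does not depend on this choice.

\begin{lemma}\label{two cases}
If $m_\beta(L_X)\neq0$, then $\beta\cdot D_X\in\{0,1\}$.
\end{lemma}

\begin{proof}
Let the almost complex structure tend to the complex structure of $X$. By Gromov compactness, either $\beta$ contains a holomorphic disc, and Lemma \ref{lift} applies, or every point of the component of $\tilde p$ lies on a rational curve of Chern number $1$. The latter is impossible. Outside a countable union of proper subvarieties, all rational curves through a point are free \cite[Theorem II.3.11]{Ko}, and so have $c_1\geq2$. A proper subvariety is nowhere dense in a Lagrangian, so by Baire's theorem this union contains no component of $L_X$.
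\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
By Lemma \ref{lift}, only \eqref{cover formula} remains. By Lemma \ref{two cases}, \eqref{RH} and \eqref{index}, every class $\alpha\in H_2(Y,L_Y)$ that occurs on either side is of one of two types:
\[
\text{(i)}\ \ \mu(\alpha)=2,\ \alpha\cdot D_Y=0;\qquad\quad\text{(ii)}\ \ \mu(\alpha)=2r,\ \alpha\cdot D_Y=r.
\]
Fix such a class, and choose $J$ and $\JJ$ on $Y$ as in Section 2. They are standard near $D_Y$, so they pull back to structures on $X$ close to the given one. The flat chart at $p$ lifts to one at $\tilde p$.

If the divisor of a based disc $v$ in $Y$ is empty or equal to $r[i]$, then $v^*\sigma$ has exactly one $r$-th root with value $\tilde p$ at $\infty$. So $u\mapsto\phi\circ u$ is a bijection from the based discs in $X$ with divisor empty or $[i]$ to the based discs in $Y$ with divisor empty or $r[i]$.

This bijection preserves regularity and signs. In type (i), $d\phi$ identifies the linearized operators and the spin structures. In type (ii), \eqref{etale} identifies a log frame along $u$ with one along $\phi\circ u$. The two matrices $A$ are equal, since $\phi$ is a local isomorphism away from $D_X$. So Lemma \ref{sign} applies to both discs with the same operator $1+AG$.

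There is also no based $\phi^*J$-holomorphic sphere in a class over $\alpha$. In type (i), its projection would have Chern number $1<j_Y$, contrary to (P1). In type (ii), it would meet $D_X$ once, so its projection would have a punctual divisor, contrary to Lemma \ref{trans}(c). By \S\ref{prelim}, the pulled back structures therefore compute the numbers $m_\beta(L_X)$, and
\[
(\phi_*W_{L_X})[\alpha]=\sum_{\phi_*\beta=\alpha}m_\beta(L_X)=
\begin{cases}
m_\alpha(L_Y)&\text{in type (i),}\\
\tau^{D_Y}_\alpha(L_Y)&\text{in type (ii).}
\end{cases}
\]
The classes of type (i) add up to $W_{L_Y}^{Y\setminus D_Y}$. For those of type (ii), Theorem \ref{open} applies with $N=1$, because of \eqref{index}, and gives
\[
\tau^{D_Y}_\alpha(L_Y)=\bigl(W_{L_Y}^{D_Y}\bigr)^r[\alpha]-r!\,\langle\psi_{r-2}\pt\rangle_\alpha.
\]
Summing over $\alpha$ proves \eqref{cover formula}.
\end{proof}

\end{document}
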